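\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Rational chain connectedness of globally $F$-regular varieties]{A short proof that globally $F$-regular varieties are rationally chain connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

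\begin{abstract}
We give a short proof of the theorem of Jovinelly, Lehmann, and Riedl on the rational chain connectedness of projective globally $F$-regular varieties. It needs no restriction theorem, no $F$-signature, and no stability theory beyond vector bundles on a curve. We show that on a globally $F$-split variety, a function coming from the maximal rationally chain connected quotient acquires a $p$th root on a purely inseparable crepant cover. On a globally $F$-regular variety only constants can do so indefinitely.
\end{abstract}

\maketitle

\section{Introduction}

Mori's Bend-and-Break \cite{Mori79} turns deformations of a curve into rational curves. Its relative form, used in \cite{KMM92, Campana92} to connect the points of a smooth Fano variety, turns deformations which move across a fibration into rational curves which leave its fibers. The argument of those papers deforms the broken curves again and again. It is hard to imitate on a singular variety, since a broken curve may run into the singular locus.

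Globally $F$-regular varieties are a natural class of singular varieties of Fano type in characteristic $p$. Their rational chain connectedness was first studied for threefolds, under bounds on $p$, in \cite{GLPSTZ15, GNT19, OPTWX26}. The general case was recently settled by \cite{JLR26}. That proof uses slope stability with respect to nef classes to build a tower of purely inseparable crepant covers, and the $F$-signature (via \cite{CR22}) to show that the tower stops. It then finds very free curves on the top of the tower by \cite[Theorem 1.7]{JLR25}, which rests on the restriction theorems of \cite{Langer10, Langer22}, and degenerates them as stable maps.

\subsection{Main results}
Our goal is to prove the theorem without any of these tools.

\begin{theorem}[{\cite[Theorem 1.1]{JLR26}}] \label{theo:main}
Let $X$ be a projective globally $F$-regular variety over an algebraically closed field of characteristic $p>0$. Then any two closed points of $X$ can be joined by a chain of rational curves.
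\end{theorem}

We follow a single rational function through the argument. For a closed point $x \in X$, let $[x]$ consist of $x$ and all closed points that can be joined to $x$ by a chain of rational curves.

\begin{definition}
Let $X$ be a normal projective variety over an uncountable algebraically closed field $k$. A function $t \in k(X)$ is chain-regular if it is regular at every point of $[x]$ for very general $x \in X$.
\end{definition}

If $X$ is not rationally chain connected, then its maximal rationally chain connected fibration supplies a non-constant chain-regular function. Our main technical result extracts roots of such functions.

\begin{theorem} \label{theo:roots}
Let $X$ be a normal projective globally $F$-split variety over an uncountable algebraically closed field $k$. If $t \in k(X)$ is chain-regular, then $t^{1/p} \in k(Y)$ for some purely inseparable crepant cover $Y \to X$.
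\end{theorem}

This theorem can be iterated. On a globally $F$-regular variety, a single splitting along the poles of a non-constant $t$ bounds the number of iterations (Lemma \ref{lemm:noroots}), and Theorem \ref{theo:main} follows.

The outside inputs are standard: the Jacobson--Ekedahl correspondence, slopes of vector bundles on a curve, Mori's dimension estimate, the maximal rationally chain connected fibration, and the invariance of global $F$-regularity under extension of the ground field. No result of \cite{JLR25} or \cite{JLR26} is assumed. We do not recover the further theorems of \cite{JLR26} on superior covers and very free curves.

\subsection{Positivity of the tangent bundle}
To prove Theorem \ref{theo:roots} we build a foliation on a generic curve and then descend it to $X$. This reverses the order used in \cite{JLR25, JLR26}. Our curve is the preimage of a generic rational curve of large degree $\ell$ under a finite map $X \to \PP^{n}$. A Frobenius splitting of $X$ attaches to the foliation an effective divisor on the total space of the family, and the foliation descends if this divisor is zero. No component of the divisor is generically smooth over $X$, and a computation with polynomials shows that any such component has degree at least $\ell$ on the curve. The degree of the divisor is bounded independently of $\ell$, so the divisor vanishes. This observation (Lemma \ref{lemm:divisors} and Proposition \ref{prop:exact}) takes the place of the restriction theorems.

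Several of the surrounding ideas come from earlier work. From \cite{JLR26} we take the plan of turning the positive part of the tangent bundle into a crepant cover, the use of a splitting as a section of a relative canonical sheaf (\cite[Lemmas 3.1 and 3.2]{JLR26}), and its combination with the Cartier connection (\cite[Theorem 3.3]{JLR26}). Arguments with the Cartier connection go back to \cite{MR83}, and \cite{Langer10} runs one on an incidence variety. The slope criterion for a subsheaf to be a $p$-closed foliation follows \cite{Miyaoka87}. Estimates of Grauert--M\"ulich type along curves of fixed genus and large degree appear in characteristic $0$ in \cite{PRT20, LRT23}.

\subsection{Summary of paper}
Section \ref{sect:background} states the results we quote. Section \ref{sect:crepant} proves two lemmas on crepant covers. In Section \ref{sect:foliations} we construct the generic curve and analyze the tangent bundle along it. In Section \ref{sect:rationalcurves} we apply Bend-and-Break to prove Theorems \ref{theo:roots} and \ref{theo:main}. Section \ref{sect:examples} illustrates the role of the two splitting hypotheses.

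\subsection{AI usage}
This paper, including its proofs, was written by Anthropic's Claude LLM.

\section{Background} \label{sect:background}

We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral, $F$ is the absolute Frobenius, and $q, q'$ denote powers of $p$. We call an open subset big when it contains every point of codimension $\leq 1$.

\subsection{Frobenius splittings}
A purely inseparable cover of a normal variety $X$ is the normalization $Y$ of $X$ in a finite purely inseparable extension of $k(X)$. Since $Y \to X$ is a homeomorphism, we may write $\OO_{X} \subset \OO_{Y} \subset \OO_{X}^{1/q}$ for $q \gg 0$.

Following \cite{SS10}, a normal variety $X$ is globally $F$-split if $\OO_{X} \to \OO_{X}^{1/q}$ splits for one, and hence every, $q>1$. It is globally $F$-regular if for each effective Weil divisor $D$ the map $\OO_{X} \to \OO_{X}(D)^{1/q}$ splits for some $q>1$. For projective $X$, the latter property is preserved by extensions of algebraically closed fields (\cite[Corollary 2.8]{GLPSTZ15}).

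\subsection{Exact subsheaves}
Let $S$ be a smooth variety. We call a saturated subsheaf $N \subset \Omega_{S}$ exact if its generic fiber is spanned by forms $dy$ with $y \in k(S)$. In this case we set
\begin{equation*}
\cA_{N} = \{ y \in \OO_{S} \mid dy \in N \} \qquad \textrm{and} \qquad \omega_{N} = \sHom_{\OO_{S}^{p}}(\cA_{N}, \OO_{S}^{p}).
\end{equation*}

\begin{lemma}[{\cite{Ekedahl87}; see also \cite[Section 2.4]{PW22}}] \label{lemm:ekedahl}
Let $N \subset \Omega_{S}$ be a saturated subsheaf and let $\FF \subset T_{S}$ be its annihilator.
\begin{enumerate}
\item $N$ is exact if and only if $\FF$ is closed under Lie brackets and $p$th powers.
\item If $N$ is exact, then on a big open subset $\omega_{N}$ is an invertible $\cA_{N}$-module and $\omega_{N} \otimes_{\cA_{N}} \OO_{S} \cong (\det N)^{1-p}$.
\end{enumerate}
\end{lemma}

Part (1) is Jacobson's correspondence. Part (2) is usually written as $\omega_{S/S'} \cong (\det \FF)^{p-1}$, where $S' = \Spec \cA_{N}$ is the quotient by $\FF$. To translate, set $S'' = \Spec \OO_{S}^{p}$ and use $\omega_{N} = \omega_{S'/S''}$ and $\omega_{S/S''} \cong (\det T_{S})^{p-1}$.

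\subsection{Slopes on a curve} \label{sect:slopes}
Let $C$ be an integral regular projective curve over a field $K$ of characteristic $p$, with degrees computed over $K$. Let $\overline{C}$ be the smooth projective curve over $\overline{K}$ whose function field is the compositum $K(C) \cdot \overline{K}$. Pullback to $\overline{C}$ multiplies all degrees by a constant $c>0$.

Let $E$ be a vector bundle on $C$. By \cite[Theorem 2.7]{Langer04}, for $e \gg 0$ the Harder--Narasimhan quotients of $F^{e*}E|_{\overline{C}}$ stay semistable under all further Frobenius pullbacks. Their slopes divided by $cp^{e}$ are the strong slopes of $E$, and there are at most $\rk E$ of them. We write $E>a$ if every strong slope exceeds $a$, and similarly $E \geq a$ and $E \leq a$. We need three standard facts.
\begin{enumerate}
\item[(S1)] Strong slopes change sign under duals, are multiplied by $p$ under $F^{*}$, and add under tensor products (\cite[Theorem 3.23]{RR84}).
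\item[(S2)] Lower bounds on strong slopes pass to quotient bundles and to extensions, and they also bound the usual slope. In particular $\Hom(E,E')=0$ if $E>a$ and $E' \leq a$.
\item[(S3)] If $E$ has no strong slope in the interval $(a,b]$, then for some $e \geq 0$ there is an exact sequence of bundles $0 \to P \to F^{e*}E \to Q \to 0$ on $C$ with $P > p^{e}b$ and $Q \leq p^{e}a$.
\end{enumerate}
For (S3), note that the Harder--Narasimhan filtration on $\overline{C}$ is preserved by the automorphisms of the normal extension $K(C) \cdot \overline{K}$ of $K(C)$. It is therefore defined over a finite purely inseparable extension of $K(C)$, and so over $K(C)$ itself once $e$ is increased.

\subsection{Chains of rational curves}
We use the maximal rationally chain connected fibration in the following form, which is valid in every characteristic.

\begin{theorem}[{\cite[IV.4.17 and IV.5.2]{Kollar96}}] \label{theo:mrcc}
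Let $X$ be a normal projective variety and assume that $k$ is uncountable. There is a dense open subset $X^{0} \subset X$ and a proper surjective morphism $X^{0} \to Z$ to a variety such that the fiber through a very general point $x$ is $[x]$.
\end{theorem}

\section{Crepant covers} \label{sect:crepant}

In this section we show that crepant covers inherit Frobenius splittings and that global $F$-regularity limits the roots they contain. All of our covers are purely inseparable, so we build this into the definition.

\begin{definition}
Let $X$ be a normal projective variety. A crepant cover of $X$ is a purely inseparable cover $Y \to X$ such that $\sHom_{\OO_{X}}(\OO_{Y},\OO_{X}) \cong \OO_{Y}$ as $\OO_{Y}$-modules.
\end{definition}

By duality this says that $K_{Y/X} \sim 0$. By the tensor-Hom adjunction, a composition of crepant covers is crepant. The next lemma is \cite[Proposition 4.2.(1)]{JLR26}, and we include the argument.

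\begin{lemma} \label{lemm:split}
Let $X$ be a projective globally $F$-split variety. Then every crepant cover $Y$ of $X$ is globally $F$-split.
\end{lemma}

\begin{proof}
For $q \gg 0$, a splitting $\OO_{X}^{1/q} \to \OO_{X}$ restricts to a map $\alpha: \OO_{Y}^{1/p} \to \OO_{X}$ with $\alpha(1)=1$. The $\OO_{Y}$-linear map
\begin{equation*}
\OO_{Y}^{1/p} \to \sHom_{\OO_{X}}(\OO_{Y},\OO_{X}) \cong \OO_{Y}, \qquad a \mapsto \alpha(a \cdot -)
\end{equation*}
sends $1$ to a non-zero element of $H^{0}(Y,\OO_{Y})=k$. A scalar multiple of it is a splitting.
\end{proof}

The following lemma is the only place where we need more than an $F$-splitting.

\begin{lemma} \label{lemm:noroots}
Let $X$ be a projective globally $F$-regular variety and let $t \in k(X)$ be non-constant. There is a $q$ such that no crepant cover $Y \to X$ has $t^{1/q} \in k(Y)$.
\end{lemma}

\begin{proof}
Let $D$ be the divisor of poles of $t$, and choose $q$ and a splitting $\psi: \OO_{X}(D)^{1/q} \to \OO_{X}$. Suppose that $Y$ is a crepant cover with $t^{1/q} \in k(Y)$. Choose $q'>q$ with $\OO_{Y} \subset \OO_{X}^{1/q'}$ and an $\OO_{X}^{1/q}$-linear splitting $\theta: \OO_{X}^{1/q'} \to \OO_{X}^{1/q}$. Then
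\begin{equation*}
\alpha(y) = \psi(\theta(y)) \qquad \textrm{and} \qquad \beta(y) = \psi(t^{1/q}\theta(y))
\end{equation*}
define global sections of $\sHom_{\OO_{X}}(\OO_{Y},\OO_{X}) \cong \OO_{Y}$. We have $\alpha(1) = 1$, and at the generic point $\beta = t^{1/q} \cdot \alpha$ by the linearity of $\theta$. Thus $t^{1/q}$ is a ratio of two global functions on $Y$. This makes $t$ constant, a contradiction.
\end{proof}

\section{Foliations along a generic curve} \label{sect:foliations}

In this section $X$ is a projective globally $F$-split variety of dimension $n \geq 1$ with smooth locus $U$. We fix a finite morphism $\pi: X \to \PP^{n}$ and let $\delta$ be its degree. Our aim is to produce a crepant cover of $X$ from the restriction of $T_{U}$ to a single curve.

\subsection{A family of curves}

\begin{construction} \label{cons:curve}
Fix $\ell \geq 1$. Let $W = H^{0}(\PP^{1},\OO(\ell))^{\oplus (n+1)}$, let $\PP(W)$ be the space of lines in $W$, and let $K$ be its function field. Viewing points of $\PP^{n}$ as lines in $k^{n+1}$, define
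\begin{equation*}
S_{0} = \{ (x,u,f) \in \PP^{n} \times \PP^{1} \times \PP(W) \mid f(u) \in x \} \qquad \textrm{and} \qquad S = U \times_{\PP^{n}} S_{0}.
\end{equation*}
These are projective bundles over $\PP^{n} \times \PP^{1}$ and $U \times \PP^{1}$. We write $\rho: S \to U$ for the projection and $C$ for the generic fiber of $S \to \PP(W)$.
\end{construction}

The map $S_{0} \to \PP^{1} \times \PP(W)$ is an isomorphism away from the prime divisor $\{f(u)=0\}$, so the generic fiber of $S_{0} \to \PP(W)$ is $\PP^{1}_{K}$. The map $\PP^{1}_{K} \to \PP^{n}$ is flat, so it lands in every big open subset. In particular it avoids $\pi(X \setminus U)$. Hence $C$ is an integral regular projective curve over $K$, finite of degree $\delta$ over $\PP^{1}_{K}$. Its function field is $k(S)$ and it carries the exact sequence
\begin{equation*}
0 \to R \to T_{S}|_{C} \to T \to 0, \qquad \textrm{where } R = T_{S/U}|_{C} \textrm{ and } T = \rho^{*}T_{U}|_{C}.
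\end{equation*}
Along $\PP^{1}_{K}$, the relative tangent bundle of $S_{0} \to \PP^{n} \times \PP^{1}$ is the kernel of the evaluation map $W \otimes \OO \to \OO(\ell)^{\oplus (n+1)}$, which is a sum of copies of $\OO(-1)$. Thus $R$ is the pullback of an extension of $T_{\PP^{1}} = \OO(2)$ by such a sum. This gives a bound independent of $\ell$:
\begin{equation} \label{eq:relative}
R \geq -\delta.
\end{equation}

The other property of the family that we need is that its divisors of low degree dominate $X$ separably.

\begin{lemma} \label{lemm:divisors}
Let $D \subset S$ be a prime divisor such that $D \to U$ is not smooth at the generic point of $D$. Then $\deg D|_{C} \geq \ell$.
\end{lemma}

\begin{proof}
Let $D_{0} \subset S_{0}$ be the closure of the image of $D$. Since smoothness is preserved by base change, $D_{0}$ is not generically smooth over $\PP^{n}$. In particular it is not the divisor $\{f(u)=0\}$. Choose an affine coordinate $u$ on $\PP^{1}$ with $D_{0} \neq \{ u = \infty \}$ and write $f_{i}(u) = \sum_{j=0}^{\ell} f_{ij}u^{j}$ for $0 \leq i \leq n$. The image of $D_{0}$ in $\PP^{1} \times \PP(W)$ is defined by an irreducible polynomial $\Phi(u,f_{ij})$ which is homogeneous in the $f_{ij}$. We have $\deg D|_{C} \geq \deg D_{0}|_{\PP^{1}_{K}} = \deg_{u} \Phi$. Suppose that $\deg_{u}\Phi < \ell$.

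Let $H = \{\Phi = 0\} \subset \mathbb{A}^{1} \times W$. The map $\mathbb{A}^{1} \times W \to \mathbb{A}^{n+1}$ given by $(u,f) \mapsto f(u)$ is smooth. Its restriction to $H$ is not generically smooth, since otherwise $k(H)$ and its subfield $k(D_{0})$ would be separable over $k(\PP^{n})$. Thus at the generic point of $H$ there is a relation
\begin{equation*}
d\Phi = \sum_{i} c_{i} \, d(f_{i}(u)) \qquad \textrm{in } \Omega_{\mathbb{A}^{1} \times W} \otimes k(H).
\end{equation*}
Comparing coefficients, we find $\partial \Phi/\partial f_{ij} = u^{j}c_{i}$ on $H$. Therefore $\Phi$ divides
\begin{equation*}
\frac{\partial \Phi}{\partial f_{i\ell}} - u^{\ell} \frac{\partial \Phi}{\partial f_{i0}}.
\end{equation*}
This polynomial has smaller degree than $\Phi$ in the $f_{ij}$, so it is zero. Its first term has degree $<\ell$ in $u$, which forces $\partial \Phi/\partial f_{i0}=0$. Hence every $c_{i}$ is zero and $d\Phi$ vanishes along $H$. This is impossible because the variety $H$ is generically smooth over $k$.
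\end{proof}

\subsection{Descent of exact subbundles}
A subbundle of $T^{\vee} \subset \Omega_{S}|_{C}$ extends uniquely to a saturated subsheaf of $\rho^{*}\Omega_{U} \subset \Omega_{S}$. We use the same letter for both, and degrees always refer to $C$.

\begin{proposition} \label{prop:exact}
Let $N \subset T^{\vee}$ be an exact subbundle with $(p-1) \deg N > -\ell$. Then $\deg N = 0$. Furthermore, there is a crepant cover $Y \to X$ such that $t^{1/p} \in k(Y)$ for every $t \in k(X)$ whose differential lies in the generic fiber of $N$.
\end{proposition}

\begin{proof}
We first show that $(\det N)^{p-1}$ is trivial on $S$. The functions on $S$ whose differential lies in $\rho^{*}\Omega_{U}$ form the sheaf $\OO_{U} \otimes_{\OO_{U}^{p}} \OO_{S}^{p}$. (Locally $S$ is an affine space over $U$ with coordinates $z_{i}$, and these functions are the polynomials in the $z_{i}^{p}$.) A splitting $\OO_{U} \to \OO_{U}^{p}$ extends $\OO_{S}^{p}$-linearly to this sheaf. Restricting it to $\cA_{N}$, we obtain a global section $\phi$ of $\omega_{N}$ with $\phi(1)=1$. By Lemma \ref{lemm:ekedahl}, $\phi$ defines a non-zero section of $(\det N)^{1-p}$. Let $\Gamma$ be its divisor of zeros on $S$.

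Suppose that $\Gamma$ has a component $D$, of multiplicity $m>0$. At the generic point of $D$, choose a uniformizer $w \in \OO_{S}$ and a generator $\tau$ of $\omega_{N}$. Write $\phi = s\tau$ with $s \in \cA_{N}$, so that $s = w^{m}v$ for a unit $v$. If $m \geq p$, then $s/w^{p} \in \cA_{N}$ and
\begin{equation*}
1 = \phi(1) = \tau(s) = w^{p} \tau(s/w^{p})
\end{equation*}
vanishes along $D$, which is absurd. So $0<m<p$. Since $ds \in N \subset \rho^{*}\Omega_{U}$, we have $mv \, dw + w \, dv = 0$ in $\Omega_{S/U}$. Thus the image of $dw$ in $\Omega_{S/U}$ vanishes along $D$, which means that $D \to U$ is not generically smooth. Lemma \ref{lemm:divisors} now gives
\begin{equation*}
\ell \leq \deg D|_{C} \leq \deg \Gamma|_{C} = (1-p) \deg N,
\end{equation*}
contrary to our assumption. Hence $\Gamma = 0$, so $(\det N)^{p-1} \cong \OO_{S}$ and $\deg N = 0$.

We next descend $N$ to $U$. The generic fiber of $\rho$ is a projective bundle over $\PP^{1}_{k(X)}$, so its Picard group is torsion-free. On this fiber the Pl\"ucker map $\det N \to \bigwedge^{\rk N} \rho^{*}\Omega_{U}$ is therefore a map of trivial bundles, and its coefficients lie in $k(X)$. Thus $N = \rho^{*}N_{0}$ for a saturated subsheaf $N_{0} \subset \Omega_{U}$. Choose a dense open subset of $S$ on which $N$ is generated by differentials $dy_{i}$ of regular functions, and a rational section $\sigma$ of $\rho$ which meets it. The forms $d(\sigma^{*}y_{i})$ generically span $N_{0}$, so $N_{0}$ is exact. Since $\rho^{*}$ is injective on Picard groups, $(\det N_{0})^{p-1} \cong \OO_{U}$.

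Finally, let $Y$ be the normalization of $X$ in the field $\{ t^{1/p} \mid t \in k(X), \, dt \in N_{0} \otimes k(X) \}$. Over $U$, the $p$th power map identifies $\OO_{X} \subset \OO_{Y}$ with $\OO_{U}^{p} \subset \cA_{N_{0}}$, and so identifies $\sHom_{\OO_{X}}(\OO_{Y},\OO_{X})$ with $\omega_{N_{0}}$. The splitting of $X$ gives a non-zero section of $\omega_{N_{0}}$. The corresponding section of $(\det N_{0})^{1-p} \cong \OO_{U}$ is a non-zero constant, because $U$ is big in $X$. Hence the splitting generates $\omega_{N_{0}}$ on a big open subset. By reflexivity $\sHom_{\OO_{X}}(\OO_{Y},\OO_{X}) \cong \OO_{Y}$.
\end{proof}

\subsection{Positivity of the tangent bundle}
We now apply Proposition \ref{prop:exact} twice, once to remove a Frobenius pullback and once to construct a cover.

\begin{theorem} \label{theo:tangent}
Take $\ell = pn\delta(n+1)^{n}$ in Construction \ref{cons:curve}. There is a number $\lambda>0$, an exact sequence of bundles $0 \to P \to T \to Q \to 0$ on $C$, and a crepant cover $Y \to X$ such that:
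\begin{enumerate}
\item $P > (n+1)\lambda$, $Q \leq \lambda$, and $\deg Q = 0$.
\item If $t \in k(X)$ and $dt$ vanishes on $P$, then $t^{1/p} \in k(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the $n+1$ disjoint intervals $(\lambda,(n+1)\lambda]$ with $\lambda = \delta(n+1)^{j}$ and $0 \leq j \leq n$. One of them contains no strong slope of $T$, and we fix this $\lambda$. By (S3) there is an exact sequence of bundles
\begin{equation*}
0 \to P \to F^{e*}T \to Q \to 0 \qquad \textrm{with} \qquad P > p^{e}(n+1)\lambda, \quad Q \leq p^{e}\lambda.
\end{equation*}
Choose one with $e$ minimal.

We claim that $e=0$. If not, write $F^{e*}T = F^{*}E$ with $E = F^{(e-1)*}T$. The Cartier connection $\nabla: F^{*}E \to F^{*}E \otimes \Omega_{S}|_{C}$, for which the sections pulled back from $E$ are horizontal, induces an $\OO_{C}$-linear map
\begin{equation*}
\beta: P \otimes Q^{\vee} \to \Omega_{S}|_{C}.
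\end{equation*}
Let $v_{1},\ldots,v_{n}$ be the pullback of a basis of the generic fiber of $E$ and set $r = \rk P$. After reordering, $P$ is generically spanned by vectors $v_{i} + \sum_{j>r} y_{ij}v_{j}$ for $i \leq r$, where $y_{ij} \in k(S)$. The image of $\beta$ is then generically spanned by the $dy_{ij}$. If $\beta = 0$, the $y_{ij}$ are $p$th powers and $P$ is the pullback of a subbundle of $E$, contradicting the minimality of $e$. So $\beta \neq 0$. We have $P \otimes Q^{\vee} > \delta$ by (S1), while $R^{\vee} \leq \delta$ by \eqref{eq:relative}. By (S2) the image of $\beta$ lies in $T^{\vee}$ and has positive degree. Its saturation is an exact subbundle of $T^{\vee}$ of positive degree, which Proposition \ref{prop:exact} forbids. This proves the claim.

Let $\FF \subset T_{S}|_{C}$ be the preimage of $P \subset T$. It contains $R$, which is closed under brackets and $p$th powers. The bracket induces an $\OO_{C}$-linear map $(\FF \otimes \FF)/(R \otimes R) \to Q$. Its source is an iterated extension of $R \otimes P$, $P \otimes R$, and $P \otimes P$, so its strong slopes exceed $(n+1)\lambda - \delta \geq \lambda$. Hence the map is zero and $\FF$ is closed under brackets. The $p$th power then induces an $\OO_{C}$-linear map $F^{*}P = F^{*}(\FF/R) \to Q$, which is also zero by (S2).

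By Lemma \ref{lemm:ekedahl}, the annihilator $N = Q^{\vee} \subset T^{\vee}$ of $\FF$ is exact. It satisfies
\begin{equation*}
(p-1)\deg N \geq -(p-1)n\lambda > -\ell.
\end{equation*}
Proposition \ref{prop:exact} shows that $\deg Q = 0$ and provides the cover in (2).
\end{proof}

\section{Rational curves} \label{sect:rationalcurves}

It remains to show that the differential of a chain-regular function vanishes on the subbundle $P$ of Theorem \ref{theo:tangent}. We do this by counting deformations in two ways.

\subsection{Bend-and-Break}
The lower bound is a form of the relative Bend-and-Break of \cite{KMM92, Campana92}. We never deform the broken curve, so the singularities of $X$ cause no difficulty.

\begin{lemma} \label{lemm:bendandbreak}
Let $X$ be a projective variety of dimension $n$ with smooth locus $U$. Let $B$ be a smooth connected projective curve of genus $g$, and let $h: B \to U$ be a morphism sending a closed point $b$ to $x$. If $t \in k(X)$ is regular at every point of $[x]$, then
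\begin{equation*}
\dim \{ v \in H^{0}(B,h^{*}T_{U}) \mid dt(v) = 0 \} \geq \deg h^{*}T_{U} - ng.
\end{equation*}
\end{lemma}

\begin{proof}
By Mori's estimate (\cite[II.1.7]{Kollar96}), the scheme of morphisms $B \to U$ sending $b$ to $x$ has an irreducible component $M$ through $h$ with
\begin{equation*}
\dim M \geq \chi(B,h^{*}T_{U}(-b)) = \deg h^{*}T_{U} - ng.
\end{equation*}
We give $M$ its reduced structure.

We claim that $t \circ h' = t \circ h$ for every closed point $h' \neq h$ of $M$. Let $A$ be the smooth projective model of an irreducible curve in $M$ through $h$ and $h'$. Resolve the evaluation map $B \times A \dashrightarrow X$ by blowing up points to get a morphism $\Sigma \to X$. The fiber of $\Sigma \to B$ over $b$ is connected. One of its components is contracted to $x$ and the others are rational, so its image lies in $[x]$. Thus $t$ is regular along the image of this fiber, and by properness also along the image of a general fiber $\{b'\} \times A$. Since $A$ is projective, $t$ is constant there. Hence $t(h'(b')) = t(h(b'))$ for general $b' \in B$, proving the claim.

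Since $M$ is reduced, the claim shows that the pullback of $t$ to $B \times M$ comes from $B$. Differentiating along $M$, we see that $dt(v)=0$ for every $v \in T_{h}M \subset H^{0}(B,h^{*}T_{U})$. As $\dim T_{h}M \geq \dim M$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:roots}:]
We may assume that $n = \dim X \geq 1$, and we use the notation of Theorem \ref{theo:tangent}. It suffices to show that $dt$ vanishes on $P$. Suppose that it does not, and let $V \subset T_{U}$ be the kernel of $dt$. Being saturated, $V$ is a subbundle over a big open subset $U' \subset U$. The flat map $C \to U$ lands in $U'$.

Let $\overline{C}$ be as in Section \ref{sect:slopes} and let $g$ be its genus. Let $B \to \overline{C}$ be an iterated $\overline{K}$-linear Frobenius map, and denote pullbacks to $B$ by a subscript. The curve $B$ again has genus $g$. Pullback from $C$ to $B$ multiplies degrees by a number $m$, and by taking a high iterate we can arrange that $m\lambda > n(g+1)$.

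Let $G \subset V_{B}$ be the subsheaf generated by global sections. It contains a trivial subsheaf of the same rank and of colength $\deg G$, so $h^{0}(B,V_{B}) \leq \deg G + n$. Since $dt$ does not vanish on $P$, the quotient $P_{B}/(G \cap P_{B})$ has positive rank, and so has degree at least $m(n+1)\lambda$. The image of $G$ in $Q_{B}$ has degree at most $mn\lambda$. Using $\deg P = \deg T$, we find
\begin{equation*}
\deg G \leq \deg P_{B} - m(n+1)\lambda + mn\lambda = \deg T_{B} - m\lambda.
\end{equation*}
Thus the map $h: B \to U'$ satisfies
\begin{equation} \label{eq:upper}
h^{0}(B,h^{*}V) < \deg h^{*}T_{U} - ng.
\end{equation}

The curve $B$ and the map $h$ are defined over a finite extension of $K$. They therefore spread out to a family of smooth connected projective curves over a $k$-variety, whose total space maps dominantly to $U'$. By semicontinuity, after shrinking the base every member satisfies \eqref{eq:upper}. Since $k$ is uncountable, some member passes through a point $x$ such that $t$ is regular on $[x]$ and $dt$ is non-zero at $x$. For this member, $H^{0}(h^{*}V)$ is the space of sections of $h^{*}T_{U}$ killed by $dt$. So \eqref{eq:upper} contradicts Lemma \ref{lemm:bendandbreak}.
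\end{proof}

\subsection{Rational chain connectedness}

\begin{proof}[Proof of Theorem \ref{theo:main}:]
The chains of maps $\PP^{1} \to X$ joining two given closed points are parametrized by a scheme locally of finite type over $k$. Such a scheme has a $k$-point as soon as it is non-empty. We may therefore extend the ground field and assume that $k$ is uncountable.

Let $X^{0} \to Z$ be as in Theorem \ref{theo:mrcc}. If $Z$ is a point, then $X^{0}$ is proper, so $X = X^{0} = [x]$ and we are done. Otherwise, pull back a non-constant regular function from an affine open subset of $Z$. This gives a non-constant chain-regular function $t \in k(X)$.

By Lemma \ref{lemm:noroots} there is a largest $q \geq 1$ such that $t^{1/q} \in k(Y)$ for some crepant cover $Y \to X$. By Lemma \ref{lemm:split}, $Y$ is globally $F$-split. The homeomorphism $Y \to X$ takes rational curves to rational curves, and by normality $t^{1/q}$ is regular wherever $t$ is. Hence $t^{1/q}$ is chain-regular on $Y$. Theorem \ref{theo:roots} yields a crepant cover $Y' \to Y$ with $t^{1/(pq)} \in k(Y')$. The composition $Y' \to X$ is crepant, contradicting the choice of $q$.
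\end{proof}

\section{Examples} \label{sect:examples}

Curves already show how the two splitting hypotheses divide the work. On a smooth projective curve of positive genus we have $[x] = \{x\}$, so every rational function is chain-regular. The purely inseparable covers are the iterated Frobenius maps.

\begin{example}
Let $X$ be an ordinary elliptic curve. It is globally $F$-split and all of its Frobenius covers are crepant. Thus Theorem \ref{theo:roots} can be iterated forever, and Lemma \ref{lemm:noroots} fails for varieties which are only globally $F$-split.
\end{example}

\begin{example}
Let $X$ be a curve of genus $g \geq 2$. The Frobenius cover $Y \to X$ of degree $q>1$ has $\deg K_{Y/X} = (1-q)(2g-2)<0$, so $X$ has no non-trivial crepant cover. Any $t$ with $dt \neq 0$ shows that Theorem \ref{theo:roots} fails without an $F$-splitting.
\end{example}

\end{document}
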